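\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,mathrsfs,enumitem}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\CMet}{\mathsf{CMet}}
\newcommand{\CPO}{\mathsf{CPO}}
\newcommand{\DCPO}{\mathsf{DCPO}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\id}{\mathrm{id}}
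\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quantitative and Continuous Varieties]{Monads of Quantitative and
Continuous Varieties: Short Proofs and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek, Dost\'al and Velebil stated that varieties of algebras are dually
equivalent to strongly finitary monads over each of the categories $\Met$,
$\CMet$, $\CPO$ and $\DCPO$. The metric statement, their main theorem, is
false: Ad\'amek has since found a variety whose monad is not strongly finitary.
We give a short counterexample that needs no computation of free algebras, and
we show that no functor at all yields the stated equivalence.

The true parts are then proved by one elementary method. Over all four
categories every strongly finitary monad comes from a variety, and over $\CPO$
and $\DCPO$ the converse holds. The metric theorem becomes true when the
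universal property of the Kan extension is required among monads instead of
functors. A recently proposed repair, by weighted colimits of strongly finitary
monads, is shown to fail.
\end{abstract}

\maketitle

\section{Introduction}

A quantitative algebra, in the sense of Mardare, Panangaden and
Plotkin~\cite{mpp}, is a metric space with finitary operations that are
nonexpanding for the maximum metric. Varieties of such algebras are presented
by equations $t=_\eps t'$, which bound the distance between the values of two
terms. Over $\Set$, varieties amount to finitary monads. The main theorem of
Ad\'amek, Dost\'al and Velebil~\cite{adv} asserts a metric version of this: the
category of varieties is dually equivalent to the category of \emph{strongly
finitary} monads, both over metric spaces ($\Met$) and over complete metric
spaces ($\CMet$). They state the same for continuous algebras, over
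$\omega$-cpos ($\CPO$) and over dcpos ($\DCPO$).

\emph{The main theorem of~\cite{adv} is false, so we cannot offer a proof of it
as stated.} We prove the parts of the four statements that are true, refute the
rest, and supply a correct replacement.
\begin{enumerate}
\item Over all four categories, every strongly finitary monad is the
free-algebra monad of a variety (Theorem~\ref{T:half}).
\item Over $\Met$ and $\CMet$ the converse fails for one binary operation and
two constants of distance at most $1$ (Example~\ref{E:counter}). The two
categories in question are not even abstractly dual (Theorem~\ref{T:no}).
\item Varieties are instead dual to the monads that are freely determined,
\emph{as monads}, by their values on finite discrete spaces
(Theorem~\ref{T:correct}).
\item Over $\CPO$ and $\DCPO$ the stated equivalence holds in full
(Corollary~\ref{C:cpo}).
\end{enumerate}
The proofs of (1)--(4) rest on the universal property of a Kan extension and on
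the fact that equations pass from a dense subset to the whole algebra. They
need no density presentations, precongruences, coinserters or local
presentability, and no result of~\cite{adv}. The metric and the ordered case
part at a single point: whether a product of two strongly finitary functors is
strongly finitary.

\textbf{Related Work}
The failure of the metric correspondence was discovered by
Ad\'amek~\cite{ad}, whose variety has two close binary operations. He reports a
similar, independent example of Mardare, Ghani and Rischel
(\cite{mgr}, Example~8.3). He also reproves the metric case of~(1), and states
that the monads of varieties are precisely the weighted colimits of strongly
finitary monads. That would be the natural statement to prove in place of the
original one, but Section~\ref{S:colim} shows that his own variety refutes it.
To our knowledge this result and Theorem~\ref{T:no} are new.

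Full proofs for continuous algebras appear in~\cite{adv-cont}, and ultrametric
spaces are treated in~\cite{adv-calco}. Parker~\cite{parker} obtains a duality
for concrete cartesian closed categories from a general theory of presentations
of enriched monads. Several of our ingredients are borrowed.
Construction~\ref{C:var} is that of~\cite{adv}, and Lemma~\ref{L:local}
streamlines the density argument used there for directed colimits. The product
argument of Lemma~\ref{L:prod} goes back at least to Kelly and Lack~\cite{kl}.
Proposition~\ref{P:free} is standard and is proved for completeness.
Theorem~\ref{T:correct} and Proposition~\ref{P:coeq} are concrete counterparts
of results of Bourke and Garner~\cite{bg} on nervous monads, a framework that
Rosick\'y~\cite{ros} connected with quantitative algebras. For these two we
claim only the direct proofs.

\section{Strongly Finitary Functors}

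\begin{assumption}
The base category $\C$ is $\Met$ or $\CMet$ (the \emph{metric case}:
nonexpanding maps, distance $\infty$ allowed), or $\CPO$ or $\DCPO$ (the
\emph{ordered case}: continuous maps, no least element required). It is
complete, cocomplete and symmetric monoidal closed. The hom-object $[X,Y]$
carries the supremum metric or the pointwise order. In the metric case
$X\otimes Y$ carries the sum metric and $X\times Y$ the maximum metric. In the
ordered case $\otimes=\times$. In both cases a map on $X\otimes Y$ is a
morphism iff it is a morphism in each variable separately.

Endofunctors and monads are always enriched: $f\mapsto Ff$ is a morphism
$[X,Y]\to[FX,FY]$. Sets are regarded as discrete objects (distinct points have
distance $\infty$, or are incomparable). We write $K:\Set_f\to\C$ for the full
embedding of the sets $n=\{0,\dots,n-1\}$. Thus $X^n=[n,X]$.
\end{assumption}

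\begin{definition}
A subset of an object is \emph{closed} if it is closed under limits of
sequences, joins of $\omega$-chains, or directed joins, according to $\C$. It
is \emph{dense} if no proper closed subset contains it. A family of morphisms
$h_i:Y_i\to Y$ \emph{covers} $Y$ if the images form a directed family with
dense union.
\end{definition}

\begin{remark}\label{R:dense}
\begin{enumerate}
\item Preimages of closed sets under morphisms are closed. For parallel
morphisms $f,g$, each of the conditions $fx=gx$, $d(fx,gx)\le\eps$ and
$fx\sqsubseteq gx$ defines a closed set. In particular, morphisms that agree on
a cover are equal.
\item If $D$ has closure $C$, then $D^n$ has closure $C^n$: pass to the closure
in one coordinate at a time. So if the $h_i$ cover $Y$, then the $h_i^n$ cover
$Y^n$.
\end{enumerate}
\end{remark}

We recall from \cite{kelly}, Chapter~4, that every $H:\Set_f\to\C$ has an
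enriched left Kan extension
\[
(\Lan_KH)X=\int^{n}Hn\otimes X^n,
\]
and that $(\Lan_KH)K\cong H$ because $K$ is fully faithful.

\begin{definition}[\cite{kl,adv}]
An endofunctor $F$ is \emph{strongly finitary} if the canonical transformation
$c:\Lan_K(FK)\to F$ is invertible. A monad is strongly finitary if its functor
is.
\end{definition}

For such an $F$ the universal properties of the Kan extension and of the coend
read as follows.
\begin{enumerate}[label=(K\arabic*)]
\item For every endofunctor $G$, each natural transformation $FK\to GK$ extends
uniquely to a natural transformation $F\to G$.
\item Let morphisms $h_a:Fn\to Y$ be given for all $n$ and all $a:n\to X$.
Suppose that $h_{a\cdot u}=h_a\cdot Fu$ for all $u:m\to n$, and that
$a\mapsto h_a(t)$ is a morphism $X^n\to Y$ for each $t\in Fn$. Then there is a
unique $h:FX\to Y$ with $h\cdot Fa=h_a$ for all $a$.
\end{enumerate}

\begin{lemma}\label{L:cover}
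If $F$ is strongly finitary, the morphisms $Fa$, for all $n$ and $a:n\to X$,
cover $FX$.
\end{lemma}

\begin{proof}
Two tuples factorize through their concatenation, so the images are directed.
Let $e:C\hookrightarrow FX$ be the closure of their union. By (K2) the
corestrictions of the $Fa$ yield $h:FX\to C$, and $e\cdot h=\id$ by uniqueness.
Hence $C=FX$.
\end{proof}

\begin{lemma}\label{L:prod}
The functors $(-)^n$ are strongly finitary. Strongly finitary functors are
closed under colimits and under $F\mapsto Z\otimes F$ for objects $Z$. In the
ordered case they are also closed under finite products.
\end{lemma}

\begin{proof}
The Yoneda lemma gives $\int^m m^n\otimes X^m\cong X^n$. The second claim holds
because the domain and the codomain of $c$, as functors of $F$, preserve
pointwise colimits and tensors. In the ordered case $\times$ preserves colimits
in each variable. So for strongly finitary $F$ and $G$ we get
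\[
F\times G\;\cong\;\int^{n,m}(Fn\times Gm)\times(-)^{n+m},
\]
which is strongly finitary by the first two claims. The empty product is
$(-)^0$.
\end{proof}

\section{Varieties and Their Monads}

An \emph{algebra} of a finitary signature $\Sigma$ is an object $A$ with a
morphism $\sigma_A:A^n\to A$ for each $\sigma\in\Sigma_n$.
\emph{Homomorphisms} are the morphisms of $\C$ that preserve the operations. A
term $t$ in the variables $x_0,\dots,x_{n-1}$ defines a morphism
$t_A:A^n\to A$.

\begin{definition}[\cite{mpp,adv}]
\begin{enumerate}
\item In the metric case an \emph{equation} has the form $t=_\eps t'$, with
terms $t,t'$ and a rational $\eps\ge0$. It holds in $A$ if
$d(t_A,t'_A)\le\eps$. The index $\eps=0$ is omitted.
\item In the ordered case \emph{extended terms} are built from terms by
repeatedly forming $t=\bigvee_{k<\lambda}t_k$, where the $t_k$ contain finitely
many variables altogether. Here $\lambda=\omega$ for $\CPO$, and $\lambda$ is
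any nonzero ordinal for $\DCPO$. The value $t_A(a)$ is defined iff the values
$(t_k)_A(a)$ are defined and increase with $k$, and it is then their join. An
\emph{equation} $t=t'$ between extended terms holds in $A$ if $t_A$ and $t'_A$
are total and equal.
\item A \emph{variety} is the category of all algebras satisfying a set of
equations. Varieties of all signatures form a category $\Var(\C)$ whose
morphisms are the \emph{concrete} functors, those commuting with the forgetful
functors.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:local}
If an algebra $A$ is covered by homomorphisms $h_i:A_i\to A$ whose domains lie
in a variety $\V$, then $A$ lies in $\V$.
\end{lemma}

\begin{proof}
Every term $t$ fulfils
\begin{equation}\label{eq:hom}
t_A\cdot h_i^n=h_i\cdot t_{A_i}.
\end{equation}
Hence an equation $t=_\eps t'$ of $\V$ holds on the images of the $h_i^n$, and
by Remark~\ref{R:dense} on all of $A^n$.

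In the ordered case the same argument applies once we know the following: if an
extended term $t$ is total in every $A_i$, then $t_A$ is total and continuous
and fulfils~\eqref{eq:hom}. Let $t=\bigvee t_k$, and assume this for the $t_k$
by induction. For $k\le l$ the inequality $(t_k)_A\sqsubseteq(t_l)_A$ holds on
the images of the $h_i^n$, hence everywhere. So $t_A$ is the join of a chain in
$[A^n,A]$, and~\eqref{eq:hom} follows from the continuity of $h_i$.
\end{proof}

\begin{proposition}\label{P:free}
A variety $\V$ has a free algebra $\eta_X:X\to TX$ on every object $X$. The
image of $\eta_X$ generates a dense subalgebra, and the morphisms $Ta$ for
$a:n\to X$ cover $TX$. The resulting monad $T=T_\V$ is enriched, and the
comparison functor $\V\to\C^T$ is an isomorphism.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Values of (extended) terms are computed coordinatewise in products, and
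as in the ambient algebra in closed subalgebras. So $\V$ is closed under both
constructions. The closure of a subalgebra $D$ is a subalgebra by
Remark~\ref{R:dense}. Its cardinality is bounded in terms of that of $D$,
because each of its points is the limit of a sequence in $D$, or the join of a
subset of $D$.

Hence there is a set of morphisms $f_i:X\to A_i\in\V$ such that every
$f:X\to A\in\V$ is some $f_i$ followed by a homomorphism. Put
$\eta_X=\langle f_i\rangle$, and let $TX$ be the closure of the subalgebra of
$\prod A_i$ generated by its image. Then $f$ extends to a homomorphism
$f^\sharp:TX\to A$, unique by density. The directed union of the images of the
$Ta$ is a subalgebra containing the image of $\eta_X$, so it is dense.

\item For $A\in\V$ and $Z=[X,A]$, the object $[Z,A]$ is a closed subalgebra of
a power of $A$. So the evaluation $X\to[Z,A]$ extends to a homomorphism
$TX\to[Z,A]$. Its transpose is $f\mapsto f^\sharp$, which is thus a morphism.
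Since $Tg=(\eta\cdot g)^\sharp$, the functor $T$ is enriched.

\item Let $(A,\alpha)$ be a $T$-algebra. The only operations that can make
$\alpha$ a homomorphism are $\sigma_A=\alpha\cdot\sigma_{TA}\cdot\eta_A^n$.
They do so, because $\mu_A$ and $T\alpha$ are homomorphisms:
\[
\alpha\cdot\sigma_{TA}
=\alpha\cdot\mu_A\cdot\sigma_{TTA}\cdot\eta_{TA}^n
=\alpha\cdot T\alpha\cdot\sigma_{TTA}\cdot\eta_{TA}^n
=\sigma_A\cdot\alpha^n .
\]
As $\alpha$ is surjective, $A\in\V$ by Lemma~\ref{L:local}, and
$\alpha=\id_A^\sharp$. So the comparison functor is bijective on objects. It is
faithful, and the formula for $\sigma_A$ shows that it is full.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{R:BW}
Monad morphisms $\psi:T\to S$ correspond bijectively to concrete functors
$\C^S\to\C^T$, via $(A,\alpha)\mapsto(A,\alpha\cdot\psi_A)$; see \cite{bw},
Section~3.6. The component $\psi_X$ is the morphism of $T$-algebras from $TX$
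to the image of $(SX,\mu_X)$ that extends the unit of $S$. Thus
$\V\mapsto T_\V$ is a fully faithful functor from $\Var(\C)^{\mathrm{op}}$ to
the category $\Mon(\C)$ of monads, and only its image remains to be determined.
\end{remark}

\begin{construction}[\cite{adv}]\label{C:var}
Let $T$ be any monad, and take the elements of $Tn$ as $n$-ary symbols. A
$T$-algebra $(A,\alpha)$ yields an algebra $E(A,\alpha)$ of this signature by
\[
t_A(a)=\alpha\cdot Ta(t)\qquad(t\in Tn,\ a:n\to A).
\]
Morphisms of $T$-algebras become homomorphisms. We regard $TX$ as the algebra
$E(TX,\mu_X)$, and note that $t=t_{Tn}(\eta_n)$. Writing a symbol $t\in Tn$
also for the term $t(x_0,\dots,x_{n-1})$, let $\V_T$ be presented by
\begin{enumerate}[label=(\roman*)]
\item $t=_\eps t'$ whenever $d(t,t')\le\eps$ in $Tn$; in the ordered case,
$t=\bigvee_{k<\lambda}t_k$ whenever $t$ is the join of the chain $(t_k)$ in
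$Tn$ (for $\DCPO$ we take strictly increasing chains, which form a set);
\item $s(k_0,\dots,k_{m-1})=s_{Tn}(k)$ for $s\in Tm$ and $k:m\to Tn$;
\item $\eta_n(i)=x_i$ for $i<n$.
\end{enumerate}
For an algebra $A$ and $a:n\to A$ define $\bar a:Tn\to A$ by
$\bar a(t)=t_A(a)$. The three groups of equations say, in turn, that every
$\bar a$ is a morphism of $\C$, preserves the operations, and fulfils
$\bar a\cdot\eta_n=a$. (A map of dcpos is continuous iff it preserves joins of
nonempty well-ordered chains; see \cite{ar}, Corollary~1.7.) Since
$t=t_{Tn}(\eta_n)$, a homomorphism $Tn\to A$ extending $a$ can only be
$\bar a$.

So $A\in\V_T$ iff every $a:n\to A$ extends to a homomorphism $Tn\to A$. For a
$T$-algebra, $\alpha\cdot Ta$ is such an extension. We obtain a concrete
functor $E:\C^T\to\V_T$, and $Tn$ is the free algebra of $\V_T$ on $n$.
\end{construction}

\begin{theorem}\label{T:half}
If $T$ is strongly finitary, then $E:\C^T\to\V_T$ is an isomorphism. Hence $T$
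is the free-algebra monad of a variety.
\end{theorem}

\begin{proof}
Let $A\in\V_T$. We have $\overline{a\cdot u}=\bar a\cdot Tu$, both sides being
homomorphisms that extend $a\cdot u$. So (K2) gives a unique $\alpha_A:TA\to A$
with
\[
\alpha_A\cdot Ta=\bar a\qquad\text{for all }a:n\to A .
\]
By uniqueness, $\alpha_{E(A,\alpha)}=\alpha$. A morphism $f:A\to B$ of $\C$
between algebras of $\V_T$ is a homomorphism iff
$f\cdot\bar a=\overline{f\cdot a}$ for all $a$. By Lemma~\ref{L:cover} this is
equivalent to
\begin{equation}\label{eq:em}
f\cdot\alpha_A=\alpha_B\cdot Tf .
\end{equation}
It remains to see that $(A,\alpha_A)$ is a $T$-algebra, for then
$A\mapsto(A,\alpha_A)$ is inverse to $E$. The unit law follows from
$\alpha_A\cdot\eta_A\cdot a=\bar a\cdot\eta_n=a$. The homomorphisms $Ta$ cover
$TA$, and their composites with $\alpha_A$ are homomorphisms. So $\alpha_A$ is
a homomorphism by Remark~\ref{R:dense}. Now~\eqref{eq:em} for $f=\alpha_A$
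reads $\alpha_A\cdot\mu_A=\alpha_A\cdot T\alpha_A$.
\end{proof}

\section{Varieties of Quantitative Algebras}

In this section $\C$ is $\Met$ or $\CMet$, and $M=\{0,1\}$ with $d(0,1)=1$. The
converse of Theorem~\ref{T:half} fails because the identity map
$M\times M\to M\otimes M$ expands a distance.

\begin{lemma}\label{L:obstacle}
Let an endofunctor $P$ admit natural transformations
\[
i_X:X\times M\to PX\qquad\text{and}\qquad p_X,q_X:PX\to X+M
\]
with $p\cdot i(x,m)=x$ and $q\cdot i(x,m)=m$. Then $P$ is not strongly
finitary.
\end{lemma}

\begin{proof}
Put $GX=(X\otimes M)+1$. Define $g_n:Pn\to Gn$ by $g_n(z)=(pz,qz)$ if $pz\in n$
and $qz\in M$, and let $g_n(z)$ be the extra point otherwise. This is natural
in $n$. It is nonexpanding, since points of finite distance fall under the same
case, and in the first case they have the same image under $p$.

If $P$ were strongly finitary, (K1) would extend this to $g:P\to G$. We have
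$g\cdot i(x,m)=(x,m)$ for $X=1$, hence for all $X$ by naturality along
$x:1\to X$. Take $X=M$. The points $(0,0)$ and $(1,1)$ have distance $1$ in
$M\times M$ and distance $2$ in $M\otimes M$, a contradiction.
\end{proof}

\begin{example}\label{E:counter}
Let $\V$ be given by a binary operation $*$, constants $c_0,c_1$ and the
equation $c_0=_1c_1$. Then $T_\V$ is not strongly finitary. Indeed, put
$i(x,m)=\eta(x)*c_m$. The space $X+M$ is an algebra of $\V$ in two ways, both
natural in $X$: let $c_m=m$, and let $*$ be the left or the right projection.
Take for $p$ and $q$ the corresponding homomorphisms extending $X\to X+M$.
\end{example}

The theorem of~\cite{adv} is worded as an equivalence of categories, so one
might hope to save it by a functor other than $\V\mapsto T_\V$. The same lemma
excludes this.

\begin{theorem}\label{T:no}
For $\C=\Met$ and $\C=\CMet$, the category $\Var(\C)$ is not dually equivalent
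to the category of strongly finitary monads on $\C$.
\end{theorem}

\begin{proof}
The category $\Var(\C)$ has binary products: take the disjoint union of the
signatures and of the equations. On the other side, the reader monad $RX=X^2$
and the exception monad $SX=X+M$ are strongly finitary by Lemma~\ref{L:prod}.
Suppose they have a coproduct $r:R\to P$, $e:S\to P$ among strongly finitary
monads. The two projections $R\to\Id$, followed by the unit $\Id\to S$, are
monad morphisms. Together with $\id_S$ they induce $p,q:P\to S$. Put
\[
i_X(x,m)=\mu^P_X\cdot r_{PX}\bigl(\eta^P_X(x),e_X(m)\bigr).
\]
Since $p$ is a monad morphism,
$p\cdot i(x,m)=\mu^S_X\cdot(p\cdot r)_{SX}(x,m)=x$. In the same way
$q\cdot i(x,m)=m$. This contradicts Lemma~\ref{L:obstacle}.
\end{proof}

\begin{remark}\label{R:gap}
\begin{enumerate}
\item The proof in~\cite{adv} translates $t=_\eps t'$ into the bound $\eps$ on
the distance of two monad morphisms. This step is not valid. The real line with
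$\sigma(x)=x+1$ satisfies $\sigma(x)=_1x$, but the two monad morphisms also
compare $\sigma^k(x)$ with $x$, so their distance is infinite.
\item Lemma~\ref{L:obstacle} applies to $PX=(X+M)^2$, which shows directly that
strongly finitary functors do not compose (a corollary in~\cite{ad}). It also
applies to $PX=X\times M$, so they are not closed under products. The latter
functor is listed as strongly finitary in Section~2 of~\cite{ad}, but the
argument given there is valid only for $X\otimes M$.
\end{enumerate}
\end{remark}

To repair the theorem we impose (K1) on monads instead of functors.

\begin{definition}
A \emph{clone morphism} from a monad $T$ to a monad $S$ is a family of
morphisms $\varphi_n:Tn\to Sn$ that preserves variables and substitution:
\[
\varphi_n\cdot\eta^T_n=\eta^S_n,\qquad
\varphi_n\bigl(s_{Tn}(k)\bigr)=(\varphi_ms)_{Sn}(\varphi_n\cdot k)
\]
for all $s\in Tm$ and $k:m\to Tn$. Every monad morphism restricts to a clone
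morphism. We call $T$ \emph{discretely determined} if, for every monad $S$,
each clone morphism from $T$ to $S$ extends to a unique monad morphism.
\end{definition}

\begin{theorem}\label{T:correct}
A monad $T$ on $\Met$ or $\CMet$ is the free-algebra monad of a variety iff it
is discretely determined. In that case $E:\C^T\to\V_T$ is an isomorphism.
Consequently, $\Var(\C)$ is dually equivalent to the category of discretely
determined monads.
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Let $T=T_\V$ for a variety of signature $\Sigma$, and let $\varphi$ be a
clone morphism from $T$ to $S$. Identify $\sigma\in\Sigma_m$ with the element
$\sigma_{Tm}(\eta_m)$ of $Tm$; both define the same operation on the algebras
of $\V$. Turn each $S$-algebra $(A,\alpha)$ into a $\Sigma$-algebra by
interpreting $\sigma$ as $(\varphi_m\sigma)_A$. Morphisms of $S$-algebras
become homomorphisms, and so does $\varphi_n:Tn\to Sn$.

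For $a:n\to A$ we thus have a homomorphism $h_a=\alpha\cdot Sa\cdot\varphi_n$
extending $a$. These cover $A$: they are jointly surjective, and
$h_{a\cdot u}=h_a\cdot Tu$ because both sides agree on the generators. By
Lemma~\ref{L:local}, $A\in\V$. We obtain a concrete functor $\C^S\to\V$, hence
a monad morphism $\psi:T\to S$. Both $\psi_n$ and $\varphi_n$ are homomorphisms
extending $\eta^S_n$, so they are equal. The extension is unique, because
$\psi_X\cdot Ta=Sa\cdot\varphi_n$ and the $Ta$ cover $TX$.

\item Let $T$ be discretely determined, and let $T'$ be the monad of $\V_T$.
The functor $E$ corresponds to a monad morphism $\psi:T'\to T$. Each $\psi_n$
is invertible, since $Tn$ is free on $n$ in $\V_T$. The inverses form a clone
morphism, which extends to $\chi:T\to T'$. By (1) the monad $T'$ is discretely
determined too, so uniqueness gives $\chi\cdot\psi=\id$ and
$\psi\cdot\chi=\id$. Thus $\psi$, and with it $E$, is invertible.
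\end{enumerate}
The last claim follows from Remark~\ref{R:BW}.
\end{proof}

\section{Varieties of Continuous Algebras}

In the ordered case Lemma~\ref{L:prod} lets us put the operations directly on
the Kan extension.

\begin{theorem}\label{T:cpo}
For every variety $\V$ over $\CPO$ or $\DCPO$ the monad $T=T_\V$ is strongly
finitary.
\end{theorem}

\begin{proof}
The functor $L=\Lan_K(TK)$ is strongly finitary, and we identify $LK$ with $TK$
via $c$. For $\sigma\in\Sigma_k$ the operations $\sigma_{Tn}$ form a natural
transformation $L^kK\to LK$, where $L^k$ is the $k$-fold product. By
Lemma~\ref{L:prod} and (K1) it extends to $L^k\to L$. Likewise $\eta K$ extends
to $\eta':\Id\to L$.

Now $LX$ is an algebra, and by naturality every $La:Tn\to LX$ is a
homomorphism. Lemmas~\ref{L:cover} and~\ref{L:local} give $LX\in\V$. So
$\eta'_X$ extends to a homomorphism $h:TX\to LX$. We have $h\cdot Ta=La$, both
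sides being homomorphisms that extend $\eta'_X\cdot a$, and $c_X\cdot La=Ta$ by
naturality. Since the $Ta$ cover $TX$ and the $La$ cover $LX$, the morphism $h$
is inverse to $c_X$.
\end{proof}

Together with Theorem~\ref{T:half} and Remark~\ref{R:BW} this yields

\begin{corollary}\label{C:cpo}
For $\C=\CPO$ and $\C=\DCPO$, the functor $\V\mapsto T_\V$ is a dual
equivalence between $\Var(\C)$ and the category of strongly finitary monads on
$\C$.
\end{corollary}

\begin{remark}\label{R:unary}
The functors $L^0$ and $L^1$ are strongly finitary in the metric case too. So
the same proof works over $\Met$ and $\CMet$ when all arities are at most $1$.
This recovers the result of \cite{ad}, Section~6, on unary algebras.
\end{remark}

\section{Colimits of Strongly Finitary Monads}\label{S:colim}

Let again $\C$ be $\Met$ or $\CMet$. Nothing above depends on this section,
which explains why we do not use the replacement proposed in~\cite{ad}. As in
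that paper, $\Mon_f(\C)$ is the category of \emph{finitary} monads (those
preserving directed colimits), enriched by
$d(\varphi,\psi)=\sup_Xd(\varphi_X,\psi_X)$. A colimit of a diagram $D$ with
weight $W$ is a finitary monad $P$ with a natural transformation
$\nu:W\to\Mon_f(D-,P)$ such that, for each finitary $S$, composing with $\nu$
is a bijective isometry from $\Mon_f(P,S)$ to the space of natural
transformations $W\to\Mon_f(D-,S)$.

\begin{example}\label{E:two}
Let $T$ be the monad of Ad\'amek's variety: two binary operations with
$x*_0y=_1x*_1y$. Then $TX$ is the set of terms over $X$ with the following
metric. It extends the metric of $X$, is $\infty$ between a variable and a
composite term, and
\[
d(s*_is',\,t*_jt')=|i-j|+\max\{d(s,t),d(s',t')\}.
\]
Indeed, this space is a coproduct, indexed by binary trees, of spaces built
from $X$ by finitely many steps $(Y,Z)\mapsto M\otimes(Y\times Z)$. So it lies
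in $\C$, and it is clearly an algebra of the variety. The usual extension to
terms of a morphism from $X$ to an algebra of the variety is nonexpanding, by
induction and the triangle inequality.

A term is determined by its \emph{shape} (a binary tree), its \emph{labels}
($0$ or $1$ at each inner node) and its \emph{leaves}. Terms of finite distance
have the same shape, and for discrete $X$ also the same leaves.
\end{example}

\begin{theorem}\label{T:colim}
The monad $T$ of Example~\ref{E:two} does not lie in the closure of the
strongly finitary monads under weighted colimits in $\Mon_f(\C)$.
\end{theorem}

\begin{proof}
We may assume that $T$ is finitary, as otherwise there is nothing to prove. Let
$QX$ be $X$ with the metric $\min\{d,1\}$. This is the reflection onto the
spaces of diameter at most $1$. These are closed under directed colimits,
because the colimit cocones are covers. So $Q$ is a finitary monad, and its
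unit $j:\Id\to Q$ is carried by identity maps.

A space of diameter at most $1$ is an algebra of the variety with $x*_0y=x$ and
$x*_1y=y$. This yields a monad morphism $\theta:T\to Q$, which sends each term
to one of its leaves. Call a monad $S$ \emph{tame} if
\begin{enumerate}[label=(\alph*)]
\item distinct monad morphisms $S\to T$ have distance $\infty$, and
\item $\theta\cdot\varphi$ factorizes through $j$ for every monad morphism
$\varphi:S\to T$.
\end{enumerate}
The monad $T$ is not tame: $\theta_2$ sends two terms of distance $1$ to the
two points of the discrete space $2$. We show that all monads in the closure
are tame.

\begin{enumerate}
\item \emph{A strongly finitary $S$ fulfils} (a). Let $\varphi\ne\psi$ have
finite distance. By (K1) they differ at some $s\in Sn$, and then $\varphi(s)$
and $\psi(s)$ differ in a label. So the image $u\in S1$ of $s$ under $n\to1$
has $\varphi(u)\ne\psi(u)$. For $t,t',v,v'\in T1$ with $t,t'$ of the same
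shape, induction on the shape gives
\[
d\bigl(t(v),t'(v')\bigr)=d(t,t')+d(v,v').
\]
Monad morphisms preserve substitution. Hence the $k$-fold composite $u^k$
fulfils $d(\varphi u^k,\psi u^k)=k\cdot d(\varphi u,\psi u)$. This is
unbounded, a contradiction.

\item \emph{A strongly finitary $S$ fulfils} (b). It suffices to show that each
$\theta_n\cdot\varphi_n$ is nonexpanding as a map $Sn\to n$. Then (K1) gives
$\chi:S\to\Id$ with $j\cdot\chi=\theta\cdot\varphi$, and $\chi$ is a monad
morphism because $j$ has monic components.

Suppose that $s,s'\in Sn$ have finite distance, while $t=\varphi(s)$ and
$t'=\varphi(s')$ have $\theta(t)\ne\theta(t')$. Applying a map $n\to2$ that
separates these two values, we may assume $n=2$. Then $t$ and $t'$ have the
same shape and leaves, both variables occur in them, and they differ in a
label. Put $\delta=d(s,s')$ and $X=\{x,y\}$ with $d(x,y)=\delta$. The operation
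$s_{SX}$ is nonexpanding for the maximum metric, so the elements
\[
z=s\bigl(x,s(x,x)\bigr),\qquad z'=s\bigl(y,s'(x,x)\bigr)
\]
of $SX$ have distance at most $\delta$.

Let $GY$ be the set of terms over $Y$ with another metric. Terms of different
shape have distance $\infty$. For terms of the same shape take the largest
distance of corresponding leaves, and add $1$ if some label differs. Then $G$
is an enriched functor, being a coproduct of functors $N\otimes(-)^k$ for
finite spaces $N$. The identity maps $Tn\to Gn$ are nonexpanding, so by (K1)
the maps $\varphi_n$ extend to $\gamma:S\to G$. The elements $z,z'$ come from
$S2$ along a bijection $2\to X$, so naturality gives
\[
\gamma(z)=t\bigl(x,t(x,x)\bigr),\qquad \gamma(z')=t\bigl(y,t'(x,x)\bigr).
\]
These terms have distance $\delta+1$ in $GX$, a contradiction.

\item \emph{A weighted colimit $(P,\nu)$ of tame monads $Dk$ is tame.} The
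space $\Mon_f(P,T)$ embeds isometrically into a product of the discrete spaces
$\Mon_f(Dk,T)$, which gives (a). Let $\varphi:P\to T$. For $w\in Wk$ there is a
unique $\chi_k(w):Dk\to\Id$ with
$j\cdot\chi_k(w)=\theta\cdot\varphi\cdot\nu_k(w)$. By uniqueness this is
natural in $k$. It is nonexpanding in $w$: if $d(w,w')<\infty$, then
$\varphi\cdot\nu_k(w)=\varphi\cdot\nu_k(w')$ by (a) for $Dk$. So there is
$\chi:P\to\Id$ with $\chi\cdot\nu_k(w)=\chi_k(w)$. The morphisms $j\cdot\chi$
and $\theta\cdot\varphi$ agree on all $\nu_k(w)$, hence they are
equal.\qedhere
\end{enumerate}
\end{proof}

A description by colimits does hold if one starts from strongly finitary
\emph{functors}. For such a functor $F$ the algebras $FA\to A$ form a variety,
by (K2). Its $n$-ary symbols are the elements of $Fn$. Its equations are those
of type (i) in Construction~\ref{C:var}, together with
$Fu(t)=t(x_{u(0)},\dots,x_{u(m-1)})$ for $u:m\to n$ and $t\in Fm$. Its monad
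$F^*$ is called the \emph{free monad} on $F$.

\begin{proposition}\label{P:coeq}
The free-algebra monads of varieties are precisely the coequalizers in
$\Mon(\C)$ of pairs $G^*\rightrightarrows F^*$ with $F$ and $G$ strongly
finitary.
\end{proposition}

\begin{proof}
By Remark~\ref{R:BW} such a pair amounts to two concrete functors from
$F$-algebras to $G$-algebras. If the algebras on which they agree form a
variety, then its monad is the coequalizer.

Given $\varphi,\psi:G^*\to F^*$, the two functors agree on an $F^*$-algebra
$(A,\alpha)$ iff $\alpha\cdot\varphi_A=\alpha\cdot\psi_A$. Since the $G^*a$
cover $G^*A$, this says that $E(A,\alpha)$ satisfies $\varphi_n(t)=\psi_n(t)$
for all $n$ and $t\in G^*n$. As $E$ is invertible (Theorem~\ref{T:correct}), we
get a variety.

Conversely, let $T$ be the monad of a variety, hence of $\V_T$, and put
$F=\Lan_K(TK)$. Then $\V_T$ consists of the $F$-algebras satisfying (ii) and
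(iii). List these equations as $l_i=r_i$, in $n_i$ variables, and put
$G=\coprod_i(-)^{n_i}$. The terms $l_i$ and the terms $r_i$ define two concrete
functors to $G$-algebras, which agree precisely on $\V_T$.
\end{proof}

\section{Conclusion and Open Problems}

Over $\CPO$ and $\DCPO$ strongly finitary functors are closed under finite
products, and the duality between varieties and strongly finitary monads
follows quickly from this. Over $\Met$ and $\CMet$ they are not, and only one
half of the stated correspondence survives. Theorem~\ref{T:correct} and
Proposition~\ref{P:coeq} describe the monads of all varieties, but both
descriptions involve the monad structure.

\begin{openproblem}
Can the monads of varieties over $\Met$ or $\CMet$ be recognized from their
underlying functors alone?
\end{openproblem}

Remark~\ref{R:unary} and Example~\ref{E:counter} show that strong finitarity
first fails at arity two.

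\begin{openproblem}
Find a condition on a set of quantitative equations that is necessary and
sufficient for its monad to be strongly finitary.
\end{openproblem}

\end{document}
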